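# Analyticity of Fourier multiplier semigroups directly from the Rademacher projection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Arhancet's theorem that semigroups of selfadjoint contractive Fourier multipliers on amenable groups are bounded analytic on noncommutative $L^p$-spaces with OK-convex coefficients. The operator $tAe^{-tA}$ is obtained as a limit of operators that factor, through contractions, via the Rademacher projection. This gives an explicit bound and needs neither Markov dilations, nor Pisier's lemma on commuting projections, nor Beurling's theorem.

## 1. Results and background

Fix $1<p<\infty$. For a Banach space $Y$, let $K_p(Y)$ be the supremum over $n$ of the norm of the Rademacher projection
$$Rf(\varepsilon)=\sum_{k=1}^n\varepsilon_k\,\mathbb E_\delta[\delta_kf(\delta)]$$
on $L^p(\{\pm1\}^n;Y)$. The space $Y$ is *K-convex* if $K_p(Y)<\infty$. An operator space $E$ is *OK-convex* if $S^p(E)$ is K-convex. As recalled in [A], these notions do not depend on $p$. We use them only at the fixed exponent. Coefficient spaces are assumed nonzero.

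**Theorem A.** *Let $G$ be a unimodular, second countable, amenable locally compact group. Let $(T_t)_{t\ge0}$ be a weak\* continuous semigroup of selfadjoint contractive Fourier multipliers on $\mathrm{VN}(G)$, and let $E$ be OK-convex. Then $(T_t\otimes \mathrm{Id}_E)$ is a strongly continuous bounded analytic semigroup of contractions on $L^p(\mathrm{VN}(G);E)$.*

*More precisely, with $K=K_p(S^p(E))$,*
$$\sup_{t>0}\Big\|t\frac{d}{dt}(T_t\otimes \mathrm{Id}_E)\Big\|\le K,$$
*and the semigroup extends holomorphically, with norm at most $2$, to the sector $|\arg z|<\arcsin\frac1{2eK}$.*

**Previous results.** Pisier [P1] proved analyticity for convolution semigroups of symmetric probability measures on abelian groups, with K-convex coefficients. The first paragraph of Theorem A is Arhancet's main theorem [A, Theorem 11]. He had treated discrete groups in [A2].

The proof in [A] is the simplest one I know of, although I could not search the literature. After transference to Schur multipliers, it uses:

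- a reduction to finite matrices and a completion to unital completely positive multipliers;
- Ricard's fermionic Markov dilation [R] and the resulting Rota dilation;
- an absorption principle for tensor powers;
- finite representability of $L^p(N;E)$ in $S^p(E)$;
- Pisier's lemma on commuting projections in spaces without $\ell^1_n$'s;
- Beurling's analyticity theorem.

**What is new.** The proof in Section 3 uses none of these six ingredients and does not invoke Pisier's analyticity theorem. It replaces them with one algebraic identity and a scalar limit. The transference inequality is retained and proved in full. The explicit bounds are not in [A].

Section 4, which is not needed for Theorem A, gives two complements. For abelian groups we remove the operator space hypothesis from [A, Theorem 1 and Corollary 14]. We also reprove the discrete-time result [A, Theorem 17], with an explicit constant.

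**Borrowed ideas.** Applying a convolution operator along an orbit, as in Lemma 1, is the Calderón–Coifman–Weiss transference device. Sums of the shape in that lemma occur, for projections, in [P1] and [LL]. Writing symbols as squared Hilbert distances goes back to Schoenberg, and was used for Schur semigroups in [A1]. Lemma 3 is the Følner argument of [NR] and [CS]. The final Taylor expansion is Yosida's classical argument.

## 2. Standard facts and notation

All von Neumann algebras below are hyperfinite and carry normal semifinite faithful traces. The first two facts are basic properties of Pisier's spaces $L^p(M;E)$, valid for every operator space $E$ [P2, P3].

**(F1)** The space $(L^2\cap L^p)(M)\otimes E$ is dense in $L^p(M;E)$, and $\|x\otimes e\|=\|x\|_p\|e\|$. Rescaling the trace only rescales the norm. For separable $H$, the space $S^p(H;E)=L^p(B(H);E)$ embeds isometrically in $S^p(E)$.

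**(F2)** Let $\Phi:M\to N$ and $\Phi^*:N\to M$ be normal complete contractions such that
$$\tau_N(\Phi(x)y^*)=\tau_M(x\,\Phi^*(y)^*)$$
for bounded integrable $x,y$. Then both induce contractions between the scalar $L^q$-spaces, $1\le q<\infty$. Their tensor products with $\mathrm{Id}_E$ are contractions between the spaces $L^p(\,\cdot\,;E)$.

This is interpolation between the exponents $1$ and $\infty$. In particular, $x\mapsto uxv$ is an isometry of $S^p(H;E)$ when $u,v$ are unitary.

We also use two classical consequences of the amenability of $G$.

**(F3)** A contractive Fourier multiplier on $\mathrm{VN}(G)$ is completely contractive. Its symbol has the form $\psi(s)=\langle\pi(s)\xi,\eta\rangle$, where $\pi$ is a continuous unitary representation and $\|\xi\|,\|\eta\|\le1$. (The multipliers of $A(G)$ coincide isometrically with $B(G)$; see [DH, §1].)

**(F4)** There are compact sets $F_j\subset G$ of positive measure such that $|F_j\cap sF_j|/|F_j|\to1$ for every $s\in G$ [Pa, Chapter 4].

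The Plancherel theorem identifies $L^2(\mathrm{VN}(G))$ with $L^2(G)$ through $\lambda(f)\leftrightarrow f$. The Fourier multiplier $M_m$ then becomes multiplication by $m$, so it is selfadjoint exactly when $m$ is real. Similarly, integral kernels identify $S^2(L^2(F))$ with $L^2(F\times F)$, and the Schur multiplier $S_\phi$ is multiplication by $\phi$.

For a bounded operator $T:L^2(M)\to L^2(N)$, let $\|T\|_{p,E}$ be the norm of $T\otimes\mathrm{Id}_E$ on $(L^2\cap L^p)(M)\otimes E$, computed in the $L^p(\,\cdot\,;E)$ norms. It is infinite if $T$ does not map $L^2\cap L^p$ into $L^p$. This quantity is submultiplicative and dominates the scalar $L^p$ operator norm.

**Limit principle.** *If $T_j\to T$ strongly on $L^2$ and $\|T_j\|_{p,E}\le C$ for all $j$, then $\|T\|_{p,E}\le C$.*

Indeed, for $x\in L^2\cap L^p$, the sequence $T_jx$ is bounded in the reflexive space $L^p$ and converges to $Tx$ in $L^2$. Hence $Tx\in L^p$ and $T_jx\to Tx$ weakly in $L^p$. By (F1), $(T_j\otimes\mathrm{Id})y\to(T\otimes\mathrm{Id})y$ weakly for each finite sum $y$ of elementary tensors. The claim follows from weak lower semicontinuity of the norm.

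By dominated convergence, the principle applies to every uniformly bounded, pointwise convergent sequence of Fourier or Schur symbols.

## 3. Proof of Theorem A

Put $h(x)=xe^{-x}$. This is the probability that a Poisson variable of mean $x$ equals $1$. The idea is that K-convexity directly bounds an operator version of the probability of exactly one success in independent trials.

**Lemma 1.** *Let $U_1,\dots,U_n$ be commuting invertible linear isometries of a Banach space $Y$, and put $L_k=\frac14(2I+U_k+U_k^{-1})$. Then*
$$\Big\|\sum_{k=1}^n(I-L_k)\prod_{l\ne k}L_l\Big\|\le K_p(Y).$$

*Proof.* For $\varepsilon\in\{\pm1\}^n$, consider the isometry
$$V_\varepsilon=\prod_{k:\,\varepsilon_k=-1}U_k=\prod_{k=1}^n\Big(\frac{I+U_k}2+\varepsilon_k\frac{I-U_k}2\Big).$$
Compose the isometry $y\mapsto(V_\varepsilon y)_\varepsilon$ from $Y$ into $L^p(\{\pm1\}^n;Y)$, the projection $R$, and the contraction $f\mapsto\mathbb E[V_\varepsilon^{-1}f(\varepsilon)]$. The result has norm at most $K_p(Y)$ and equals
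$$\sum_k\mathbb E[\varepsilon_kV_\varepsilon^{-1}]\,\mathbb E[\varepsilon_kV_\varepsilon]
=\sum_k\frac{(I-U_k^{-1})(I-U_k)}4\prod_{l\ne k}\frac{(I+U_l^{-1})(I+U_l)}4 .$$
This is the operator in the statement. ∎

**Lemma 2.** *Let $F\subset G$ be compact, let $a,b:F\to\ell^2_{\mathbb R}$ be measurable, and put $\phi(s,r)=h(\|a(s)-b(r)\|^2)$. Then $\|S_\phi\|_{p,E}\le K$.*

*Proof.* Write $v=a(s)-b(r)$ and fix an integer $d\ge1$. The Schur multiplier with symbol
$$e^{2iv_j/\sqrt d}=e^{2ia_j(s)/\sqrt d}\,e^{-2ib_j(r)/\sqrt d}$$
multiplies on the left and on the right by unitaries. These multipliers are therefore commuting invertible isometries of $S^p(L^2(F);E)$.

Apply Lemma 1 to the list in which each of the multipliers with $1\le j\le d$ is repeated $d$ times. We get $\|S_{\phi_d}\|_{p,E}\le K$ for
$$\phi_d(s,r)=\sum_{k=1}^{d^2}q_k\prod_{l\ne k}(1-q_l),$$
where the list $(q_k)$ consists of the numbers $\sin^2(v_j/\sqrt d)$, $1\le j\le d$, each repeated $d$ times.

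Being a probability, $\phi_d$ lies in $[0,1]$. For fixed $(s,r)$, as $d\to\infty$,
$$\max_kq_k\le\frac{\|v\|^2}{d}\to0,\qquad \sum_kq_k=\sum_{j\le d}d\sin^2\frac{v_j}{\sqrt d}\to\|v\|^2,$$
the second limit by dominated convergence. Thus $\sum_k q_k/(1-q_k)\to\|v\|^2$ and $\prod_l(1-q_l)\to e^{-\|v\|^2}$. Multiplying, we get $\phi_d\to\phi$ pointwise, and the limit principle applies. ∎

**Lemma 3.** *Let $m:G\to\mathbb C$ be bounded and continuous, and put $\tilde m(s,r)=m(sr^{-1})$. Suppose that $\|S_{\tilde m|F\times F}\|_{p,E}\le C$ for every compact $F$ of positive measure. Then $\|M_m\|_{p,E}\le C$.*

*Proof.* Give $B(L^2(F))$ the trace $\tau_F=\mathrm{Tr}/|F|$. Let $P$ be the projection of $L^2(G)$ onto $L^2(F)$. The map
$$\Phi:\mathrm{VN}(G)\to B(L^2(F)),\qquad \Phi(x)=PxP,$$
is normal, unital and completely positive.

If $x\ge0$ has finite Plancherel trace, then $x^{1/2}=\lambda(f)$ with $\|f\|_2^2=\tau(x)$. By unimodularity, $\lambda(f)$ has kernel $f(sr^{-1})$, and
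$$\tau_F(\Phi(x))=\frac{\|\lambda(f)P\|_{S^2}^2}{|F|}=\frac1{|F|}\int_F\int_G|f(sr^{-1})|^2\,ds\,dr=\tau(x).$$
So $\Phi$ extends to a trace preserving completely positive map between the $L^1$-spaces. Its adjoint $\Phi^*$ is therefore normal, unital and completely positive. By (F2), $\|\Phi\|_{p,E}\le1$ and $\|\Phi^*\|_{p,E}\le1$.

Put $w_F(u)=|F\cap uF|/|F|$. For $f,g\in C_c(G)$, the substitution $s=ur$ gives
$$\langle S_{\tilde m}\Phi\lambda(f),\Phi\lambda(g)\rangle
=\frac1{|F|}\int_F\int_F(mf\bar g)(sr^{-1})\,ds\,dr
=\int_G w_F\,mf\bar g.$$
Hence $M_{w_Fm}=\Phi^*S_{\tilde m}\Phi$ on $L^2$, and $\|M_{w_Fm}\|_{p,E}\le C$. Conclude by (F4) and the limit principle. ∎

**Proof of Theorem A.** Write $M=\mathrm{VN}(G)$ and $Y=L^p(M;E)$.

*Step 1: contractivity and continuity.* By (F3), selfadjointness and (F2), each $T_t$ induces contractions on $Y$ and on $L^q(M)$ for $1<q<\infty$. The function $t\mapsto\tau(T_t(x)y)$ is continuous for $x,y\in M\cap L^1(M)$. By density, the semigroup is weakly continuous on $L^q(M)$, hence strongly continuous [EN, Theorem I.5.8]. By (F1), it is strongly continuous on $Y$. On $L^2(M)$ we can write $T_t=e^{-tA}$ with $A$ positive and selfadjoint.

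*Step 2: the derivative bound.* Let $T=M_\psi$ be any selfadjoint contractive Fourier multiplier, and take $\pi,\xi,\eta$ from (F3). Restricting to the closed span of the orbits of $\xi$ and $\eta$, we may assume that the representation space $H$ is separable. Regard $H$ as a real Hilbert space. In $H\oplus\mathbb R^2$, which embeds isometrically in $\ell^2_{\mathbb R}$, define unit vectors
$$a(s)=\big(\pi(s^{-1})\eta,\sqrt{1-\|\eta\|^2},0\big),\qquad
b(r)=\big(\pi(r^{-1})\xi,0,\sqrt{1-\|\xi\|^2}\big).$$
Since $\psi$ is real,
$$\psi(sr^{-1})=\langle a(s),b(r)\rangle=1-\tfrac12\|a(s)-b(r)\|^2. \tag{1}$$
Apply Lemma 2 to $\sqrt{n/2}\,a$ and $\sqrt{n/2}\,b$, and then Lemma 3 to $m=h(n(1-\psi))$. This gives
$$\|h(n(I-T))\|_{p,E}\le K\qquad(n\ge1).$$

Now take $T=T_{t/n}$. The functions $h(n(1-e^{-tx/n}))$ are uniformly bounded on $[0,\infty)$ and converge pointwise to $h(tx)$. The spectral theorem and the limit principle yield
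$$\|tAe^{-tA}\|_{p,E}\le K\qquad(t>0). \tag{2}$$

*Step 3: analyticity.* For $k\ge1$ we have $A^ke^{-tA}=(Ae^{-tA/k})^k$. By (2),
$$\|A^ke^{-tA}\|_{p,E}\le(kK/t)^k\le k!\,(eK/t)^k.$$
On the disc $|z-t|<t/(2eK)$, the series
$$\sum_{k\ge0}\frac{(t-z)^k}{k!}\,A^ke^{-tA}\otimes\mathrm{Id}_E$$
therefore defines a holomorphic $B(Y)$-valued function of norm at most $2$. The scalar series converges on $L^2$ to $e^{-zA}$ for $|z-t|<t$, and $K\ge1$. So this function equals $e^{-zA}\otimes\mathrm{Id}_E$ on the dense subspace in (F1).

The functions obtained for different $t$ thus agree on overlaps and extend the semigroup. The union of the discs is the sector $|\arg z|<\arcsin\frac1{2eK}$. Finally, (2) is the stated derivative bound. ∎

## 4. Two complements

### Abelian groups and arbitrary K-convex spaces

In [A], the next result is proved under the extra assumption that $X$ is isomorphic to an OK-convex operator space.

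**Theorem B.** *Let $\Gamma$ be a second countable locally compact abelian group, and let $X$ be a K-convex Banach space. Every weak\* continuous semigroup of selfadjoint contractive Fourier multipliers on $L^\infty(\Gamma)$ satisfies the conclusions of Theorem A on $L^p(\Gamma;X)$, with $K=K_p(X)$.*

*Proof.* A contractive Fourier multiplier $T$ on $L^\infty(\Gamma)$ is convolution by a measure $\mu=\zeta|\mu|$, with $|\zeta|=1$ and $\|\mu\|\le1$. It is therefore contractive on $Y=L^p(\Gamma;X)$. Strong continuity of the semigroup follows as in Step 1. By Fubini, $K_p(Y)=K$.

Define a random isometry $U$ as follows. With $g$ distributed according to the subprobability $|\mu|$, let $U$ be $\zeta(g)$ times translation by $g$. Split the remaining mass $1-\|\mu\|$ equally between $I$ and $-I$. All values of $U$ commute, and $\mathbb EU=T$ in the strong sense. If $T$ is selfadjoint, taking adjoints on $L^2$ also gives $\mathbb EU^{-1}=T$.

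Apply Lemma 1 to $n$ independent copies of $U$ and take expectations:
$$\Big\|\,n\,\frac{I-T}2\Big(\frac{I+T}2\Big)^{n-1}\Big\|_{B(Y)}\le K.$$
For $T=T_{2t/n}=e^{-2tA/n}$, this operator is $g_n(A)$, where
$$g_n(x)=n\,\frac{1-e^{-2tx/n}}2\Big(\frac{1+e^{-2tx/n}}2\Big)^{n-1}.$$
On $[0,\infty)$ we have $0\le g_n\le1$ and $g_n(x)\to h(tx)$. The limit principle and Step 3 hold verbatim for Bochner spaces and finish the proof. ∎

### Ritt operators

**Theorem C.** *Let $G,E,K$ be as in Theorem A, and let $T$ be a selfadjoint contractive Fourier multiplier on $\mathrm{VN}(G)$. Then*
$$n\|T^{2n}-T^{2n-2}\|_{p,E}\le2K^2\qquad(n\ge1).$$
*In particular, the contraction $T^2\otimes\mathrm{Id}_E$ is a Ritt operator.*

*Proof.* We first bound the projection $R^{(2)}$ onto Walsh degree two, by the usual decoupling trick. For a set $B$ of coordinates, let $R_B$ be the Rademacher projection in those coordinates, with the others frozen. Testing on Walsh characters gives $R^{(2)}=2\,\mathbb E_B[R_BR_{B^c}]$, where $B$ is a uniformly random subset. Hence $\|R^{(2)}\|\le2K_p(Y)^2$ on $Y$-valued $L^p$.

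By (1) and Lemma 3, it suffices to bound the Schur multiplier on $F\times F$ with symbol $n\rho^{2n-2}(1-\rho^2)$, where $\rho(s,r)=\langle a(s),b(r)\rangle$ and $a,b$ take unit values in $\ell^2_{\mathbb R}$. By the limit principle, we may assume that they take values in $\mathbb R^d$: keep the first $d-1$ coordinates and replace the tail by its norm.

As in [R], take anticommuting selfadjoint unitary matrices $c_1,\dots,c_d$. For a real unit vector $v$, the matrix $c(v)=\sum_j v_jc_j$ is unitary. We have
$$c(a(s))\,c(b(r))=\rho(s,r)1+\sigma(s,r),\qquad \sigma(s,r)\in\operatorname{span}\{c_kc_l:k<l\}.$$
For the normalized trace, $\operatorname{tr}\sigma=0$, and so $\operatorname{tr}(\sigma^*\sigma)=1-\rho^2$ by unitarity.

Let $J$ multiply a scalar kernel by $u=(\rho1+\sigma)^{\otimes n}$. This is the map $x\mapsto x\otimes1$, followed by left and right multiplication by unitaries. Its adjoint sends a matrix-valued kernel $y$ to $\operatorname{tr}(u^*y)$. By (F2), $\|J\|_{p,E}\le1$ and $\|J^*\|_{p,E}\le1$.

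For $\varepsilon\in\{\pm1\}^d$, conjugation by $\prod_{j:\,\varepsilon_j=-1}c_j$ sends $c_kc_l$ to $\varepsilon_k\varepsilon_lc_kc_l$. Doing this separately in each tensor factor defines isometries $V_\varepsilon$, $\varepsilon\in\{\pm1\}^{nd}$, of the vector-valued Schatten space. As in Lemma 1, the operator
$$Qy=\mathbb E_\varepsilon\Big[V_\varepsilon^{-1}\big(R^{(2)}(\delta\mapsto V_\delta y)\big)(\varepsilon)\Big]$$
satisfies $\|Q\|_{p,E}\le2K^2$.

In the expansion of $(\rho1+\sigma)^{\otimes n}$, the orbit of a term with $j$ factors $\sigma$ has Walsh degree $2j$. So $Q$ keeps exactly the $n$ terms with one such factor. Pairing each of them with $u$ gives $\rho^{2n-2}(1-\rho^2)$. Thus $J^*QJ$ is the required Schur multiplier, and $\|J^*QJ\|_{p,E}\le2K^2$. ∎

## References

References other than [A] are cited from memory.

- **[A]** C. Arhancet, *On analyticity of semigroups on Bochner spaces and on vector-valued noncommutative $L^p$-spaces*, arXiv, July 2018.
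- **[A1]** C. Arhancet, *On Matsaev's conjecture for contractions on noncommutative $L^p$-spaces*, J. Operator Theory 69 (2013).
- **[A2]** C. Arhancet, *On a conjecture of Pisier on the analyticity of semigroups*, Semigroup Forum 91 (2015).
- **[CS]** M. Caspers and M. de la Salle, *Schur and Fourier multipliers of an amenable group acting on non-commutative $L^p$-spaces*, Trans. Amer. Math. Soc. 367 (2015).
- **[DH]** J. De Cannière and U. Haagerup, *Multipliers of the Fourier algebras of some simple Lie groups and their discrete subgroups*, Amer. J. Math. 107 (1985).
- **[EN]** K.-J. Engel and R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations*, Springer, 2000.
- **[LL]** F. Lancien and C. Le Merdy, *The Ritt property of subordinated operators in the group case*, J. Math. Anal. Appl. 462 (2018).
- **[NR]** S. Neuwirth and É. Ricard, *Transfer of Fourier multipliers into Schur multipliers and sumsets in a discrete group*, Canad. J. Math. 63 (2011).
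- **[Pa]** A. Paterson, *Amenability*, Amer. Math. Soc., 1988.
- **[P1]** G. Pisier, *Holomorphic semi-groups and the geometry of Banach spaces*, Ann. of Math. 115 (1982).
- **[P2]** G. Pisier, *Regular operators between non-commutative $L_p$-spaces*, Bull. Sci. Math. 119 (1995).
- **[P3]** G. Pisier, *Non-commutative vector valued $L_p$-spaces and completely $p$-summing maps*, Astérisque 247 (1998).
- **[R]** É. Ricard, *A Markov dilation for self-adjoint Schur multipliers*, Proc. Amer. Math. Soc. 136 (2008).
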